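# Eight planes in $\mathbb P^3$: Zariski density of the monodromy by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerkmann, Sheng and Zuo proved that the moduli space of Calabi–Yau double covers of $\mathbb P^3$ branched along eight planes is not modular, and that its monodromy group is Zariski dense in $\mathrm{Sp}(20,\mathbb R)$. We give a short proof of both statements. The main step is a count: the discriminant has 70 components, permuted by $S_8$, while a symplectic space of dimension 20 has at most 10 orthogonal summands.

## 1. Introduction

Cohomology has real coefficients throughout. A *quadruple* is a four-element subset of $\{1,\dots,8\}$. Identify $\mathbb C^{32}$ with the space of tuples $A=(\ell_1,\dots,\ell_8)$ of linear forms on $\mathbb C^4$. For each of the 70 quadruples $J$, let $D_J$ be the irreducible hypersurface $\det(\ell_j)_{j\in J}=0$. Put
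$$M=\mathbb C^{32}\setminus\bigcup_J D_J .$$
For $A\in M$, consider the double cover of $\mathbb P^3$
$$X_A=\{w^2=\ell_1(x)\cdots\ell_8(x)\}\subset\mathbb P(1,1,1,1,4),$$
with involution $\iota:w\mapsto -w$.

Blow up, in a fixed order, the strict transforms of the 28 lines $\ell_i=\ell_j=0$, and take the double cover branched along the strict transforms of the planes. This is a Calabi–Yau resolution $\widetilde X_A\to X_A$. These threefolds form a smooth projective family over $M$, and their moduli space $\mathfrak M_{CY}$ has dimension 9.

Fix a base point $A\in M$. Let $V=H^3(\widetilde X_A)$, with its intersection form, and let $\Gamma\subset \mathrm{Sp}(V)$ be the monodromy group.

**Theorem 1** ([GSZ, Theorem 1.2]). *The group $\Gamma$ is Zariski dense in $\mathrm{Sp}(V)\cong\mathrm{Sp}(20,\mathbb R)$. So is the monodromy group of every smooth projective family over a connected variety that has $\widetilde X_A$ as a fibre for general $A$. This includes every universal family of $\mathfrak M_{CY}$.*

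Let $G/K$ be a Hermitian symmetric domain. Let $\mathbb W$ be a locally homogeneous variation of Hodge structure on a quotient $\Lambda\backslash G/K$, given by a representation $\varrho:G\to\mathrm{Sp}(20,\mathbb R)$. Following [GSZ], $\mathfrak M_{CY}$ is *modular* with respect to $(G/K,\mathbb W)$ if the variation of Hodge structure of some universal family, over a finite cover $S$ of $\mathfrak M_{CY}$, is induced from $\mathbb W$ by an open embedding $S\to\Lambda\backslash G/K$.

**Theorem 2** (contains [GSZ, Theorem 1.1]). *The space $\mathfrak M_{CY}$ is not modular with respect to $\mathrm{SU}(3,3)/\mathrm S(\mathrm U(3)\times \mathrm U(3))$ and $\varrho=\bigwedge^3$, nor with respect to any other pair $(G/K,\mathbb W)$.*

The separate result of [GSZ] on extensions of the hyperelliptic locus is not treated here.

### Earlier proofs

A non-modularity result of this kind was first obtained by Sasaki, Yamaguchi and Yoshida [SYY], using differential systems. The proof in [GSZ] (see also [GSSZ]) uses computer algebra in a Jacobian ring. For density it adds a classification of representations and non-abelian Hodge theory. Sheng, Xu and Zuo [SXZ] removed the computer calculation and treated all dimensions $n\ge3$.

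The simplest previous proofs that I know use vanishing cycles. Their obstacle is that the discriminant is reducible, so the usual proof that the vanishing cycles form one orbit does not apply.

* Xu [Xu] proves density for general cyclic covers. He uses Pham's Picard–Lefschetz formula on a Kummer cover, a comparison with covers of $\mathbb P^1$, and an extension of Deligne's density criterion [De, §4.4].
* Castor, Deng, Kerr and Pearlstein [CDKP] construct a basis of vanishing cycles from doubled simplices. They determine how local monodromies act on these cycles and deduce that the basis lies in one orbit.
* Xia and Xu [XX] go further and determine the mod-$\ell$ and $\ell$-adic monodromy groups for odd $\ell$. They call irreducibility the main difficulty, and deduce it from the known monodromy of hyperelliptic curves.

### What is new

The theorems are known. What is new is the observation that the obstacle above is removed by counting (Proposition 3, Step 2). As a result, besides $\dim V=20$, only three properties of the family are needed:

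1. A local monodromy $T$ satisfies $\operatorname{rank}(T-1)\le1$.
2. Rescaling one linear form gives the monodromy $-1$.
3. The product $\ell_1\cdots\ell_8$ does not depend on the order of its factors.

We construct no cycle and compute no intersection number. We do not even have to check geometrically that a local monodromy is nontrivial. The proof uses no Hodge theory, no hyperelliptic curves, no classification and no Picard–Lefschetz formula.

The other ingredients have precedents. The degeneration in §3, and its relation to an ordinary double point, are from [Xu]; see also [CDKP]. The space $M$, unordered arrangements and scalar monodromy all appear in [XX]. Step 3 of Proposition 3 is essentially Deligne's argument, which we give in full.

## 2. The algebraic step

**Proposition 3.** *Let $V$ be a real symplectic space with $0<\dim V<70$. Let $\Gamma\subset\mathrm{Sp}(V)$ be a group generated by $\Gamma$-conjugacy classes $\mathcal T_J$, not necessarily distinct, indexed by the quadruples. Assume:*

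* **(a)** *$\operatorname{rank}(T-1)\le 1$ for every $J$ and every $T\in\mathcal T_J$;*
* **(b)** *$-1\in\Gamma$;*
* **(c)** *for each $\sigma\in S_8$ there is $g\in\mathrm{Sp}(V)$ with $g\mathcal T_Jg^{-1}=\mathcal T_{\sigma J}$ for all $J$.*

*Then $\Gamma$ is Zariski dense in $\mathrm{Sp}(V)$.*

*Proof.* By (b), some class $\mathcal T_J$ is nontrivial, so by (c) all are. For $v\in V$ put $N_v(x)=\langle x,v\rangle v$. A symplectic map $T$ satisfies $\ker(T-1)=\operatorname{im}(T-1)^\perp$. Hence, by (a), each $T\in\mathcal T_J$ has the form
$$T=1+cN_\delta,\qquad c\ne0,\quad \delta\neq 0 .$$
Call the line $\mathbb R\delta=\operatorname{im}(T-1)$ a *vertex of type $J$*. Form a graph by joining two vertices when they are not orthogonal. The group $\Gamma$ and the elements $g$ of (c) act on this graph.

**Step 1. The vertices span $V$, and the graph has fewer than 35 components.**

The generators of $\Gamma$ act trivially on the quotient of $V$ by the span of the vertices. So does $-1$, by (b). The quotient is therefore zero.

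Since the form is nondegenerate, it follows that every vertex has a neighbour. Choose one edge in each component. These edges span pairwise orthogonal nondegenerate planes, so there are at most $\frac12\dim V<35$ components.

**Step 2. The graph is connected.**

A generator $T=1+cN_\delta$ preserves each component. Indeed, it fixes a vertex $L$ if $L\perp\delta$, and otherwise both $L$ and $TL$ are joined to $\mathbb R\delta$. The vertices of type $J$ form one $\Gamma$-orbit, so they lie in one component.

Write $J\sim K$ if $J$ and $K$ give the same component. By (c), this equivalence relation on the 70 quadruples is $S_8$-invariant. It has fewer than 35 classes, so some class has at least three members. Thus $J\sim K$ for some $J$ and some $K$ that is neither $J$ nor its complement.

Choose $a\in J\cap K$ and $b\in J\setminus K$. The transposition $\tau=(a\,b)$ fixes $J$, so
$$\tau K\sim\tau J=J\sim K .$$
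The quadruples $K$ and $\tau K$ share exactly three elements. Since $S_8$ is transitive on such pairs, any two quadruples sharing three elements are equivalent. Changing one element at a time, we see that all quadruples are equivalent. So the graph is connected.

**Step 3. Density.**

Let $\mathfrak g$ be the Lie algebra of the Zariski closure of $\Gamma$, and put $E=\{v\in V:N_v\in\mathfrak g\}$. This is a closed cone. It contains every vertex, because $T^n=1+ncN_\delta$ for all $n\in\mathbb Z$.

If $u,v\in E$ and $\langle u,v\rangle\ne0$, then $E$ contains the plane spanned by $u$ and $v$, because
$$N_{\alpha u+\beta v}=\alpha^2N_u+\beta^2N_v-\frac{\alpha\beta}{\langle u,v\rangle}[N_u,N_v].$$

Let $W$ be a maximal linear subspace of $E$ containing a given vertex. Suppose that a vertex $\mathbb R\delta$ is not orthogonal to $W$. Then $u+\mathbb R\delta\subset E$ for all $u$ in the dense subset $W\setminus\delta^\perp$ of $W$. Since $E$ is closed, $W+\mathbb R\delta\subset E$, and so $\delta\in W$ by maximality.

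By Step 2, $W$ therefore contains every vertex. By Step 1, $W=V$. The operators $N_v$ span $\mathfrak{sp}(V)\cong\mathrm{Sym}^2V$, so $\mathfrak g=\mathfrak{sp}(V)$. As $\mathrm{Sp}(V)$ is connected, $\Gamma$ is Zariski dense. ∎

## 3. The geometric step

We first check that we may work with the singular double cover. This is well known, and the proof is included for completeness.

**Lemma 4.** *Pullback gives an isomorphism $H^3(X_A)\cong H^3(\widetilde X_A)$. This space has dimension 20, and $\iota$ acts on it by $-1$.*

*Proof.* Superscripts $\pm$ denote eigenspaces of $\iota$. The invariant parts of the two spaces are $H^3$ of $\mathbb P^3$ and of an iterated blow-up of $\mathbb P^3$ along smooth rational curves. Both vanish.

Consider one blow-up $P'\to P$, with centre $C$ and double covers $X'\to X$. Over a point outside $C$, the fibres of $X'$ and $X$ agree. Over a point of $C$, the fibre of $X$ is a point and the fibre of $X'$ is a $\mathbb P^1$. This is because the exceptional line either lies in the branch locus or meets it transversally in two points. Neither fibre has anti-invariant cohomology. Proper base change and the Leray spectral sequence over $P$ give $H^*(X)^-\cong H^*(X')^-$. Hence $H^*(X_A)^-\cong H^*(\widetilde X_A)^-$.

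The set $\{w\ne0\}\subset X_A$ is a smooth affine threefold, so $H^k(X_A)^-=H^k_c(\{w\ne0\})^-$ vanishes for $k<3$. By Poincaré duality on $\widetilde X_A$, it also vanishes for $k>3$. If $U\subset\mathbb P^3$ is the complement of the planes, then
$$-\dim V=\chi(X_A)-\chi(\mathbb P^3)=\chi(U)=4-8\cdot3+28\cdot2-56=-20. \qquad ∎$$

The resolution is performed in families, so Lemma 4 identifies the two local systems over $M$, together with their cup product forms.

A *meridian* of $D_J$ is a loop in $M$ that follows a path, goes once positively around a small disc transverse to $D_J$, and returns along the path. The disc is centred at a smooth point of $D_J$ lying on no other $D_K$. Since $D_J$ is irreducible, its meridians form one conjugacy class in $\pi_1(M)$. Since $\mathbb C^{32}$ is simply connected, these classes generate $\pi_1(M)$.

Let $\mathcal T_J\subset\Gamma$ be the image of the class of meridians of $D_J$. We verify the three hypotheses of Proposition 3.

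### (a) Local monodromy

We use the standard specialization sequence [Di, §4.2]. Let $h$ be a proper holomorphic map from a complex analytic space $Z$ to a disc. Suppose that $h$ is locally a product projection at every point of $Z_0$ except one point $p$, and let $F$ be the Milnor fibre at $p$. Then for small $t\ne0$ there is an exact sequence
$$H^3(Z_0)\longrightarrow H^3(Z_t)\longrightarrow H^3(F),$$
and the monodromy $T$ fixes the image of the first map pointwise. In particular, $\operatorname{rank}(T-1)\le\dim H^3(F)$.

It suffices to treat one meridian of each $D_J$, and after relabelling $J=\{1,2,3,4\}$. Take a basis $\ell_1,\ell_2,\ell_3,\ell_5$, put
$$\ell_4=t\ell_5-\ell_1-\ell_2-\ell_3,$$
and choose $\ell_6,\ell_7,\ell_8$ general. At $t=0$ only the determinant indexed by $J$ vanishes, and it has a simple zero. So a small circle in $t$ gives a meridian of $D_J$.

Let $Z$ be the family of double covers over a small $t$-disc. Let $p\in Z_0$ be the point over $\ell_1=\ell_2=\ell_3=0$. At any other point of $Z_0$, at most three of the forms vanish, and they are independent. So the family is locally a product there.

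Near $p$, set $\ell_5=1$ and use $x_i=\ell_i$, $1\le i\le 4$, as coordinates on the product of $\mathbb P^3$ and the disc. After absorbing a square root of the unit $\ell_6\ell_7\ell_8$ into $w$, the family is
$$w^2=x_1x_2x_3x_4,\qquad t=x_1+x_2+x_3+x_4 .$$
This space is the quotient of $\mathbb C^4$ by the group of even sign changes, via $x_i=y_i^2$ and $w=y_1y_2y_3y_4$. The function $t$ pulls back to $y_1^2+\dots+y_4^2$, whose Milnor fibre is homotopy equivalent to $S^3$. Hence $H^3(F)$ is the space of invariants of a finite group acting on $H^3(S^3)=\mathbb R$. Thus $\operatorname{rank}(T-1)\le1$.

### (b) The element $-1$

Consider the loop $A_\theta=(e^{i\theta}\ell_1,\ell_2,\dots,\ell_8)$, $0\le\theta\le2\pi$. The maps $(x,w)\mapsto(x,e^{i\theta/2}w)$ identify $X_A$ with $X_{A_\theta}$. At $\theta=2\pi$ this map is $\iota$, which acts on $V$ by $-1$.

### (c) Symmetry

The group $S_8$ acts on $\mathbb C^{32}$ by permuting the forms. We have $\sigma D_J=D_{\sigma J}$, and $X_{\sigma B}=X_B$ for every $B\in M$. Choose a path in $M$ from $\sigma A$ to $A$. Parallel transport along it gives a symplectic map
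$$g:V=H^3(X_{\sigma A})\longrightarrow H^3(X_A)=V.$$

Applying $\sigma$ matches the meridians of $D_J$ based at $A$ with the meridians of $D_{\sigma J}$ based at $\sigma A$. It does not change the family of varieties along a loop, so it does not change the monodromy. Moving the base point back to $A$ conjugates the monodromy by $g$. Hence $g\mathcal T_Jg^{-1}=\mathcal T_{\sigma J}$ for all $J$.

## 4. Proofs of the theorems

*Proof of Theorem 1.* By §3 and Proposition 3, $\Gamma$ is Zariski dense in $\mathrm{Sp}(V)$. Since the symplectic group is connected, every subgroup of finite index in $\Gamma$ is dense too.

The passage to another family $\mathcal Y\to S$ as in the statement is routine. The triples consisting of $s\in S$, $B\in M$ and an isomorphism $\mathcal Y_s\cong\widetilde X_B$ are parametrized by the Isom scheme, which is a countable union of varieties. Since $\mathbb C$ is uncountable, one of these varieties, $S'$, dominates $M$. We may take $S'$ smooth and irreducible.

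For a dominant morphism of smooth irreducible complex varieties, the image of the fundamental group has finite index. The two families become isomorphic over $S'$. So, after identifying fibres, the monodromy group of $\mathcal Y\to S$ contains a subgroup of finite index in $\Gamma$. It is therefore dense. ∎

*Proof of Theorem 2.* The monodromy group of a modular family lies in $\varrho(G)$. By Theorem 1, $\varrho(G)$ would then be Zariski dense in $\mathrm{Sp}(20,\mathbb R)$, which has dimension 210. But the Zariski closure of $\bigwedge^3\mathrm{SU}(3,3)$ has dimension 35.

For an arbitrary pair, density makes $d\varrho(\operatorname{Lie}G)$ a nonzero ideal of the simple Lie algebra $\mathfrak{sp}(20,\mathbb R)$. So $\mathfrak{sp}(20,\mathbb R)$ is a simple factor of $\operatorname{Lie}G$. Then $G/K$ has the Siegel space of complex dimension 55 as a factor, whereas $\dim G/K=\dim S=9$. ∎

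## 5. All odd dimensions

The same proof gives the symplectic case of [Xu, Theorem 1.1]. Let $n$ be odd, let $m\ge n+3$ be even, and let $X$ be the double cover of $\mathbb P^n$ branched along $m$ hyperplanes in general position. Then the monodromy group is Zariski dense in $\mathrm{Sp}(H^n(X))$.

Indeed, these covers form a topologically locally trivial family. They have only quotient singularities, so Poincaré duality holds on $X$ itself. The Euler characteristic count of Lemma 4 gives
$$0<\dim H^n(X)=\binom{m-2}{n}<\binom m{n+1}.$$
The verifications of (a), (b) and (c) carry over, with $(n+1)$-subsets of $\{1,\dots,m\}$ in place of quadruples and $S^n$ in place of $S^3$. Proposition 3 holds with $\binom m{n+1}$ in place of 70. The only extra case arises in Step 2, when $K$ is disjoint from $J$ but is not its complement. Then one takes $a\in K$ and $b\notin J\cup K$.
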